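# The sign of the permutation of squares for every prime and every modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd prime $p$, the least positive residues of $1^2,\ldots,((p-1)/2)^2$ form a permutation of the quadratic residues modulo $p$. Z.-W. Sun found its sign for $p\equiv3\pmod4$. We give a closed formula for all $p\equiv1\pmod4$ in terms of the representation $p=a^2+b^2$, the class number and fundamental unit of $\mathbb Q(\sqrt p)$, and $\frac{p-1}4!$ modulo $p$. For $p\equiv5\pmod8$ we give a second formula, which involves the class number of $\mathbb Q(\sqrt{-p})$. We then remove the assumption that the modulus is prime. For every $m\ge3$, every $c$ prime to $m$ and every $k=2,4,8,\ldots$, we determine the parity of the number of inversions of $cj^k$ modulo $m$, where $j$ runs over the reduced residues below $m/2$.

## 1. Introduction

An *inversion* of a list $y_1,\ldots,y_N$ of real numbers is a pair $i<j$ with $y_i>y_j$. The *sign* of the list is $1$ if the number of inversions is even, and $-1$ otherwise. We write $\{x\}_m$ for the least nonnegative residue of $x$ modulo $m$, allowing $x$ to have a denominator prime to $m$.

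For $m\ge3$ put $J_m=\{0<j<m/2:\gcd(j,m)=1\}$. If $k>0$ is even and $\gcd(c,m)=1$, let $\Lambda_k(c,m)$ be the sign of the list
$$\{cj^k\}_m\qquad(j\in J_m\text{ in increasing order}).$$
For an odd prime $p$, the number $\Lambda_2(1,p)$ is the sign of
$$S_p=\prod_{1\le i<j\le(p-1)/2}(\{j^2\}_p-\{i^2\}_p).$$

Let $h(\Delta)$ be the class number of the quadratic field of discriminant $\Delta$. Sun [S19, Theorem 1.4] proved that
$$\operatorname{sign}(S_p)=\begin{cases}1&\text{if }p\equiv3\pmod8,\\(-1)^{(h(-p)+1)/2}&\text{if }p\equiv7\pmod8.\end{cases}\tag{1.1}$$
Mordell [Mo] showed that $\frac{p-1}2!\equiv(-1)^{(h(-p)+1)/2}\pmod p$ for primes $p>3$ with $p\equiv3\pmod4$. So (1.1) is equivalent to
$$\operatorname{sign}(S_p)\equiv\left(\frac{p-1}2!\right)^{(p-3)/4}\pmod p.\tag{1.2}$$

The case $p\equiv1\pmod4$ was left open in [S19]. Wu [W] gave an expression for the sign which contains two unevaluated quantities. One is the product of the nonresidues in $(0,p/2)$. The other is the number of pairs of positive quadratic residues $x,y$ with $x+y<p/2$.

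Wu and Wang [WW] then studied the product of the quadratic residues in $(0,p/2)$. For $p\equiv5\pmod8$ they expressed it through the number of quartic residues in that interval. For $p\equiv1\pmod8$ they used the quartic Gauss sum to express it through a sign defined modulo a prime ideal of an extension of $\mathbb Q(e^{2\pi i/(p(p-1))})$.

Our first theorem is a counterpart of (1.2) for all $p\equiv1\pmod4$, stated in rational integers. Let $\varepsilon_p>1$ be the fundamental unit of $\mathbb Q(\sqrt p)$ and write
$$\varepsilon_p^{h(p)}=\frac{u+v\sqrt p}2\qquad(u,v\in\mathbb Z).$$
Since $h(p)$ is odd and $\varepsilon_p$ has norm $-1$, we have $u^2-pv^2=-4$. Hence there are unique integers $a,b$ with
$$p=a^2+b^2,\qquad a\equiv1\pmod4,\qquad 2b\equiv-au\pmod p.\tag{1.3}$$

**Theorem 1.1.** *Let $p\equiv1\pmod4$ be a prime.*

(i) *The number $W=\sqrt{(au+pv)/2-b}$ is a positive integer, and*
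$$\operatorname{sign}(S_p)\equiv(-1)^{\lfloor b/4\rfloor}\left(\frac{|b|}{|a|}\right)W\cdot\frac{p-1}4!\pmod p,\tag{1.4}$$
*where $(\frac{\cdot}{|a|})$ is the Jacobi symbol.*

(ii) *If $p\equiv5\pmod8$, then also*
$$\operatorname{sign}(S_p)\equiv\left(2^{(p-9+2h(-4p))/8}\cdot\frac{p-1}4!\right)^{(p-1)/4}\pmod p.\tag{1.5}$$

*Remark* 1.1. The comparison of a cyclotomic product with the quartic Gauss sum, used for part (i), is the method of [WW] for $p\equiv1\pmod8$. We add Lemma 2.1, which eliminates Wu's count of pairs, and the descent to the integer $W$. We also treat both classes modulo $8$.

*Remark* 1.2. Here are some instances of (1.4).

| $p$ | 5 | 13 | 17 | 29 | 37 | 41 | 61 | 73 | 157 |
|---|---|---|---|---|---|---|---|---|---|
| $a$ | 1 | −3 | 1 | 5 | 1 | 5 | 5 | −3 | −11 |
| $b$ | 2 | −2 | −4 | 2 | −6 | 4 | −6 | −8 | −6 |
| $W$ | 1 | 2 | 5 | 5 | 7 | 19 | 16 | 77 | 13 |
| $\frac{p-1}4!\bmod p$ | 1 | 6 | 7 | 23 | 21 | 13 | 19 | 18 | 145 |
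| $\operatorname{sign}(S_p)$ | + | − | − | + | − | − | − | + | − |

The primes $29$ and $157$ both have $h(p)=1$ and $h(-4p)=6$. Thus, in contrast with (1.1), the sign is not a function of these class numbers and $p\bmod128$.

For a prime $p\equiv1\pmod4$ and $p\nmid c$, define $\kappa_p(c)\in\{\pm1\}$ by
$$\kappa_p(c)\equiv\begin{cases}c^{(p-1)/4}\pmod p&\text{if }(\frac cp)=1,\\(-c)^{(p-1)/4}\,\frac{p-1}2!\pmod p&\text{if }(\frac cp)=-1.\end{cases}$$
Together with Theorem 1.1, the next result extends (1.1) to all moduli.

**Theorem 1.2.** *Let $m\ge3$ and $\gcd(c,m)=1$. Below, $p$ and $q$ are distinct odd primes and $\alpha,\beta\ge1$.*

(i) *Let $m=p^\alpha$. If $p\equiv1\pmod4$, then*
$$\Lambda_2(c,m)=\left(\frac2p\right)^{\alpha-1}\kappa_p(c)\operatorname{sign}(S_p).\tag{1.6}$$
*If $p\equiv3\pmod4$, then*
$$\Lambda_2(c,m)=\begin{cases}1&\text{if }\varphi(m)\equiv2\pmod8,\\(-1)^{(h(-p)+1)/2}(\frac cp)&\text{if }\varphi(m)\equiv6\pmod8\text{ and }p>3,\\(\frac c3)&\text{if }\varphi(m)\equiv6\pmod8\text{ and }p=3.\end{cases}\tag{1.7}$$

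(ii) *If $m=2p^\alpha$, then $\Lambda_2(c,m)=(\frac{-1}p)^{\lfloor\varphi(m)/4\rfloor}\Lambda_2(2c,p^\alpha)$.*

(iii) *If $m=p^\alpha q^\beta$ or $2p^\alpha q^\beta$, then $\Lambda_2(c,m)=(\frac pq)^{(p-q)/2}$.*

(iv) *For every other $m$ we have $\Lambda_2(c,m)=1$.*

*Remark* 1.3. Our proof of (1.7) rests on Gauss' lemma, and class numbers enter only through Mordell's congruence at the end. In particular, it gives a combinatorial proof of (1.1) for $p\equiv3\pmod8$, as suggested in [S19, Remark 1.2].

We can now supply the signs left undetermined in [S19, (1.14) and (1.22)]. Let $t(p)$ be the number of pairs $1\le j<l\le(p-1)/2$ with $\{l^2-j^2\}_p>p/2$.

**Corollary 1.1.** *Let $p\equiv1\pmod4$ be a prime, let $p\nmid c$, and put $\zeta=e^{2\pi i/p}$. With products over $1\le j<l\le(p-1)/2$, we have*
$$\prod(\zeta^{cj^2}-\zeta^{cl^2})=\kappa_p(c)\operatorname{sign}(S_p)\,i^{(p-1)/4}p^{(p-3)/8}\varepsilon_p^{(\frac cp)h(p)/2}\tag{1.8}$$
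*and*
$$\prod\left(\cot\pi\frac{cj^2}p-\cot\pi\frac{cl^2}p\right)=\kappa_p(c)\operatorname{sign}(S_p)\left(\frac{2^{p-1}}p\right)^{(p-3)/8}\varepsilon_p^{(\frac cp)h(p)(p-2)/2}.\tag{1.9}$$
*Moreover,*
$$(-1)^{t(p)}\equiv\left(\frac2p\right)\left(\frac{|b|}{|a|}\right)W\cdot\frac{p-1}4!\pmod p.\tag{1.10}$$

The method also applies to higher powers. When $k$ is a power of two, the three parts of the next theorem cover every modulus.

**Theorem 1.3.** *Let $k>0$ be even, $m\ge3$ and $\gcd(c,m)=1$.*

(i) *If $m$ is not of the form $p^\alpha$ or $2p^\alpha$ with $p$ an odd prime, then $\Lambda_k(c,m)=\Lambda_2(c,m)^{k/2}$.*

(ii) *Let $m=p^\alpha$ or $2p^\alpha$ with $p=4f+1$ prime, and let $4\mid k$. Write $\gcd(k,\varphi(m))=4Dp^j$ with $p\nmid D$. Then*
$$\Lambda_k(c,m)\equiv\left(\frac2p\right)^{\alpha-1-j}(-1)^{f(f-D)/2}D^f\pmod p.\tag{1.11}$$

(iii) *Let $m=p^\alpha$ or $2p^\alpha$ with $p\equiv3\pmod4$ prime. If $\gcd(k,\varphi(m))=2$, then*
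$$\Lambda_k(c,m)=\left(\frac{k/2}{\varphi(m)/2}\right)\Lambda_2(c,m).$$

**Corollary 1.2.** *Conjecture 6.6 of* [S19] *holds. Equivalently, for every odd prime $p$,*
$$\Lambda_4(1,p)=(-1)^{\lfloor(p+1)/8\rfloor}\times\begin{cases}1&\text{if }p\equiv1\pmod4,\\\operatorname{sign}(S_p)&\text{if }p\equiv3\pmod4,\end{cases}$$
*and*
$$\Lambda_8(1,p)=\begin{cases}(-1)^{|\{0<x<p/4:\ (\frac xp)=1\}|}&\text{if }p\equiv1\pmod8,\\(-1)^{(p-5)/8}&\text{if }p\equiv5\pmod8,\\\operatorname{sign}(S_p)&\text{if }p\equiv3\pmod4.\end{cases}$$

*Remark* 1.4. Theorem 1.3(iii) is a direct application of the Zolotarev–Frobenius lemma, in the manner of Wang and Wu [WaW]. The case $m=p$, $D=1$ of (1.11) can also be deduced from the work of Huang [H].

Theorem 1.1 is proved in Section 2, Theorems 1.2–1.3 in Section 3, and the corollaries in Section 4. Section 5 records what remains open.

## 2. Proof of Theorem 1.1

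In this section $p=4f+1$ is prime, $n=2f$, $\zeta=e^{2\pi i/p}$ and $\varepsilon=\varepsilon_p^{h(p)}$. We have $(\frac2p)=(-1)^f$, and $(n!)^2\equiv-1\pmod p$ by Wilson's theorem. Since $-4\equiv(1+n!)^4$ and $f\equiv-1/4\pmod p$,
$$(-4)^f\equiv f^f\equiv1\pmod p.\tag{2.1}$$

We use Chowla's congruence [Ch] in the form $u\equiv-2\cdot n!\pmod p$, which is also recorded in [WW, Section 1]. With (1.3) it gives
$$\varepsilon\equiv-n!\pmod{\sqrt p},\qquad b\equiv a\cdot n!\pmod p.\tag{2.2}$$

Let $r_1<\cdots<r_f$ be the quadratic residues in $(0,p/2)$, and put $M=r_1\cdots r_f$. The product of all quadratic residues is congruent both to $(-1)^fM^2$ and to $(n!)^2$. Hence
$$M^2\equiv(-1)^{f+1}\pmod p.\tag{2.3}$$

**Lemma 2.1.** *We have*
$$\operatorname{sign}(S_p)\equiv(-1)^{f(f-1)/2}\,\frac{2^fM}{n!}\pmod p.\tag{2.4}$$

*Proof.* In increasing order the quadratic residues are $r_1,\ldots,r_f,p-r_f,\ldots,p-r_1$. Therefore
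$$|S_p|\equiv\prod_{j=1}^f(-2r_j)\prod_{1\le j<l\le f}(r_l^2-r_j^2)^2\pmod p.$$
The $r_j^2$ are the $f$ roots of $X^f-1$ in $\mathbb F_p$, and this polynomial has discriminant $(-1)^{f(f-1)/2+f-1}f^f$. So (2.1) yields $|S_p|\equiv-(-1)^{f(f-1)/2}2^fM\pmod p$. On the other hand, $S_p\equiv-n!\pmod p$ by [S19, (1.5)]. Dividing gives (2.4). ∎

It is classical that $\varepsilon(a+\sqrt p)/2$ is a square in $\mathbb Q(\sqrt p)$. We need the residue of its *positive* square root.

**Lemma 2.2.** *The number $W$ is a positive integer with $W^2\equiv-2b\pmod p$. The positive square root $\theta$ of $\varepsilon(a+\sqrt p)/2$ lies in $\mathbb Q(\sqrt p)$, and $2\theta\equiv W\pmod{\sqrt p}$.*

*Proof.* The algebraic integer $\xi=\varepsilon(a+\sqrt p)/2$ is positive. It has norm $b^2/4$ and trace $T=(au+pv)/2$. Thus $T\ge|b|$, and
$$(\xi-b/2)^2=\xi\,(T-b).\tag{2.5}$$
By (1.3), $T-b\equiv-2b\not\equiv0\pmod p$. So $T-b$ is a positive integer prime to $p$.

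The algebraic integers $(a\pm\sqrt p)/2$ are coprime, because their sum $a$ is prime to their product $-(b/2)^2$. Hence the ideal $(\xi)$ is a square, and by (2.5) so is the ideal $(T-b)$. Every prime factor of $T-b$ is unramified in $\mathbb Q(\sqrt p)$. It follows that $T-b$ is a perfect square, so $W$ is a positive integer.

As $u,v>0$ and $u^2=pv^2-4\ge a^2$, we have $\varepsilon\ge(\sqrt p+|a|)/2$. Therefore
$$\xi\ge\frac{\sqrt p+|a|}2\cdot\frac{\sqrt p-|a|}2=\frac{b^2}4\ge\frac b2,$$
and (2.5) gives $\theta=(\xi-b/2)/W$. Modulo $\sqrt p$ we have $\xi\equiv au/4\equiv-b/2$, whence $2\theta\equiv-2b/W\equiv W$. ∎

The next lemma is Matthews' evaluation of the quartic Gauss sum, conjectured by Loxton; see [Ma] and [BEW, Section 4.2].

**Lemma 2.3.** *Write $p=a_0^2+b^2$ with $a_0\equiv-(\frac2p)\pmod4$, and define $C\in\{\pm1\}$ by $C\equiv|b|\,n!/a_0\pmod p$. Then*
$$\sum_{x=0}^{p-1}\zeta^{x^4}=\sqrt p+C\left(\frac{|b|}{|a_0|}\right)(-1)^{(b^2+2|b|)/8}\sqrt{\left(\frac2p\right)(2p+2a_0\sqrt p)},$$
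*where the last square root is positive real or positive imaginary.*

*Proof of Theorem 1.1.* (i) Put
$$\mathcal G=\sum_{x=0}^{p-1}\zeta^{x^4}-\sqrt p=\sum_{x=1}^{p-1}\left(\frac xp\right)\zeta^{x^2},\qquad\eta=\prod_{j=1}^f(\zeta^{r_j}-\zeta^{-r_j}).$$
We compute $\mathcal G/\eta$ in two ways modulo the prime $\varpi=\zeta-1$ of $\mathbb Z[\zeta]$.

Since $\varpi^{p-1}\mid p$, Euler's criterion and the binomial theorem give
$$\mathcal G\equiv\sum_{j=0}^f\varpi^j\sum_{x=1}^{p-1}x^{2f}\binom{x^2}j\pmod{\varpi^{f+1}}.$$
Modulo $p$, the inner sum is $0$ for $j<f$ and $-1/f!$ for $j=f$. (This is a case of Stickelberger's congruence.) Also $\eta/\varpi^f\equiv2^fM\pmod\varpi$. Hence
$$\frac{\mathcal G}\eta\equiv-\frac1{2^fM\,f!}\pmod\varpi.\tag{2.6}$$

For the second computation, let $\iota=1$ if $f$ is even and $\iota=i$ if $f$ is odd, so that $i^f=(-1)^{f(f-1)/2}\iota$. By [S19, (1.12)],
$$|\eta|^2=\prod_{j=1}^n(1-\zeta^{2j^2})=\sqrt p\,\varepsilon^{-(-1)^f}.$$
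Each factor of $\eta$ is a positive multiple of $i$, so
$$\eta=(-1)^{f(f-1)/2}\iota\,p^{1/4}\varepsilon^{-(-1)^f/2}.$$

In Lemma 2.3 we have $a_0=-(-1)^fa$, and then $C=(-1)^f\operatorname{sign}(b)$ by (2.2). As $b/2\equiv f\pmod2$, we also have $(-1)^{f+(b^2+2|b|)/8}=(-1)^{\lfloor|b|/4\rfloor}$. Thus
$$\mathcal G=\rho\,\iota\,p^{1/4}\sqrt{2(\sqrt p-(-1)^fa)},\qquad\rho=\operatorname{sign}(b)(-1)^{\lfloor|b|/4\rfloor}\left(\frac{|b|}{|a|}\right).$$

Let $\delta=(-1)^{\lfloor b/4\rfloor}(\frac{|b|}{|a|})$. Then $\rho=\delta\operatorname{sign}(b)$ for even $f$, and $\rho=\delta$ for odd $f$. Consequently
$$(-1)^{f(f-1)/2}\,\frac{\mathcal G}\eta=2\rho\sqrt{\varepsilon^{(-1)^f}\,\frac{\sqrt p-(-1)^fa}2}=\begin{cases}\delta\,\varepsilon b/\theta&\text{if }2\mid f,\\2\delta\,\theta/\varepsilon&\text{if }2\nmid f.\end{cases}$$
By Lemma 2.2 and (2.2), the right side is congruent to $\delta\,n!\,W$ modulo $\sqrt p$ in both cases.

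Comparing with (2.6) and using $(n!)^2\equiv-1$, we obtain
$$(-1)^{f(f-1)/2}\frac{2^fM}{n!}\cdot\delta\,W f!\equiv1\pmod p.$$
Now (1.4) follows from Lemma 2.1.

(ii) Here $f$ is odd and $\omega=2^f$ has order $4$ modulo $p$. For $p\nmid x$ define $\ell(x)\in\mathbb Z/4\mathbb Z$ by $x^f\equiv\omega^{\ell(x)}\pmod p$. Then $\ell(2)=1$ and $\ell(-1)=2$.

Let $n_j$ and $q_j$ count the integers $x$ with $\ell(x)=j$ in $(0,p/2)$ and in $(0,p/4)$ respectively. Then
$$n_1+n_3=f=q_0+q_1+q_2+q_3.$$
The map sending $x$ to $2x$ for $x<p/4$, and to $p-2x$ for $x>p/4$, permutes $\{1,\ldots,n\}$. Hence $n_j=q_{j-1}+n_{j+1}-q_{j+1}$. The cases $j=1,2$, together with the last display, give
$$n_2=q_1+q_2,\qquad n_3=q_2+q_3.$$

Let $\nu=q_1+q_3$ be the number of nonresidues in $(0,p/4)$. In $\mathbb Z/4\mathbb Z$ we get
$$\ell(M)=2n_2=\nu+(q_1+2q_2+3q_3)=\nu+\ell(f!)$$
and
$$\ell(n!)=n_1+2n_2+3n_3=f+2\nu.$$
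Both $M$ and $n!/\omega$ are $\pm1$ modulo $p$, so each is congruent to its own $f$th power. Therefore
$$M\equiv\omega^\nu(f!)^f,\qquad n!\equiv(-1)^\nu\omega\pmod p.$$
(The second congruence is known from [WC].)

Lemma 2.1 now gives $\operatorname{sign}(S_p)\equiv\omega^{f-1-\nu}(f!)^f\pmod p$. Dirichlet's formula (see [B]) states that
$$h(-4p)=2\sum_{0<x<p/4}\left(\frac xp\right)=2(f-2\nu).$$
So $f-1-\nu=(p-9+2h(-4p))/8$, which proves (1.5). ∎

## 3. Proofs of Theorems 1.2 and 1.3

Put $U=(\mathbb Z/m\mathbb Z)^\times$, $G=U/\{\pm1\}$ and $N=|G|=\varphi(m)/2$. As $k$ is even, $x\mapsto x^k$ is a homomorphism $G\to U$. Let $K$ be its kernel and $d=|K|$. Every entry of the list defining $\Lambda_k(c,m)$ occurs exactly $d$ times.

In Lemmas 3.1–3.4 the modulus $m$ is odd, and division by $2$ is taken modulo $m$. For $m\nmid z$ put $\|z\|=\min(\{z\}_m,\{-z\}_m)$ and
$$\lambda(z)=\lambda_m(z)=\begin{cases}1&\text{if }\{z\}_m<m/2,\\-1&\text{otherwise.}\end{cases}$$

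Let $F=\prod_{x\in J_m}x$. Call $Z\subset U$ a *half-system* if $U$ is the disjoint union of $Z$ and $-Z$. For such a set,
$$\prod_{z\in Z}z\equiv F\prod_{z\in Z}\lambda(z)\pmod m.\tag{3.1}$$
Taking $Z=wJ_m$ with $w\in U$ gives Gauss' lemma: the sign $\tau_m(w)=\prod_{x\in J_m}\lambda(wx)$ is congruent to $w^N$ modulo $m$. Thus $\tau_m(w)=(\frac wp)$ if $m$ is a power of a prime $p$, and $\tau_m(w)=1$ otherwise.

**Lemma 3.1.** *Let $x,y\in U$. If $x\ne y$, then*
$$\operatorname{sign}(\{y\}_m-\{x\}_m)=\lambda\left(\frac x2\right)\lambda\left(\frac y2\right)\lambda\left(\frac{y-x}2\right).\tag{3.2}$$
*If $x\ne\pm y$, then*
$$\operatorname{sign}(\|y\|-\|x\|)=\lambda\left(\frac{y+x}2\right)\lambda\left(\frac{y-x}2\right).\tag{3.3}$$

*Proof.* For $m\nmid z$ we have $\lambda(z/2)=(-1)^{\{z\}_m}$. The number $\{y-x\}_m-\{y\}_m+\{x\}_m$ is $0$ if $\{y\}_m>\{x\}_m$, and is $m$ otherwise. This proves (3.2).

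Neither side of (3.3) changes when $x$ or $y$ is negated, so we may assume $0<x,y<m/2$. Then $\lambda((y+x)/2)=\lambda(x/2)\lambda(y/2)$, and (3.3) follows from (3.2). ∎

**Lemma 3.2.** *For $m\nmid z$ put $\gamma(z)=\prod_{x\in J_m}\lambda(zx)$. Write $z/m=w/e$ in lowest terms, with $e>1$.*

(i) *If $m=p^\alpha$ and $m/e=p^j$, then $\gamma(z)=\big(\frac{(-1)^jw}p\big)$.*

(ii) *If $m=p^\alpha q^\beta$ and $e$ is a power of $p$, then $\gamma(z)=(\frac pq)$.*

(iii) *If $e$ is not a prime power, or $m$ has at least three distinct prime factors, then $\gamma(z)=1$.*

*Proof.* We have $\lambda_m(zx)=\lambda_e(wx)$. For odd $L>0$ put $\chi(L)=(-1)^{(L-1)/2}$. The interval $(0,Le/2)$ consists of $(L-1)/2$ full periods modulo $e$ followed by a half period. So for $s$ prime to $e$,
$$\prod_{\substack{0<y<Le/2\\\gcd(y,e)=1}}\lambda_e(sy)=\tau_e(-1)^{(L-1)/2}\tau_e(s)=\tau_e(\chi(L)s).$$

Let $m'$ be the product of the primes dividing $m$ but not $e$. Inclusion–exclusion over the divisors of $m'$ gives
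$$\gamma(z)=\prod_{t\mid m'}\ \prod_{\substack{0<y<m/(2t)\\\gcd(y,e)=1}}\lambda_e(wty)=\prod_{t\mid m'}\tau_e(\chi(m/e)w)\,\tau_e(\chi(t)t).$$
If $e$ is not a prime power, every factor is $1$.

Suppose that $e$ is a power of $p$. For $m'=1$ we obtain (i). For $m'=q$ we obtain $\big(\frac{\chi(q)q}p\big)=(\frac pq)$ by quadratic reciprocity. If $m'$ has at least two prime factors, then the number of divisors $t$ is even and each prime factor divides an even number of them. The product is then $1$. ∎

The next lemma groups the pairs of positions in our list according to their ratio in $G$.

**Lemma 3.3.** *Let $\mathcal T$ contain one element from each pair $\{g,g^{-1}\}\subset G\setminus K$ with $g\ne g^{-1}$. Let $\mathcal I$ be the set of $g\in G$ with $g^2\equiv-1\pmod m$ if $k\equiv2\pmod4$, and let $\mathcal I=\emptyset$ if $4\mid k$. Then*
$$\Lambda_k(c,m)=Q^{|\mathcal I|}\prod_{g\in\mathcal T}A(g)B(g),\tag{3.4}$$
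*where*
$$A(g)=\gamma\left(\frac{g+1}2\right)\gamma\left(\frac{g-1}2\right),\qquad B(g)=\prod_{x\in G}\lambda\left(\frac{c(g^k-1)x^k}2\right),$$
*and, when $\mathcal I\neq\emptyset$, the sign $Q$ is given by*
$$Q\equiv\frac1{(-2)^{N/2}F}\prod_{x\in X}x^2\pmod m,\qquad X=\{x\in J_m:\{cx^k\}_m<m/2\}.\tag{3.5}$$
*If $d$ is even, then $B(g)=1$ for all $g\in\mathcal T$.*

*Proof.* By definition, $\Lambda_k(c,m)$ is the product of
$$\operatorname{sign}(\|y\|-\|x\|)\,\operatorname{sign}(\{cy^k\}_m-\{cx^k\}_m)$$
over the unordered pairs $\{x,y\}\subset G$ with $y/x\notin K$.

For $g\in\mathcal T$, the pairs with ratio $g^{\pm1}$ are the pairs $\{x,gx\}$ with $x\in G$, each listed once. By (3.3), their first factors multiply to $A(g)$. By (3.2), their second factors multiply to $B(g)$, because $\prod_x\lambda(cx^k/2)=\prod_x\lambda(c(gx)^k/2)$. Each value of $x^k$ occurs $d$ times, so $B(g)=1$ for even $d$.

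The remaining ratios satisfy $g^2\equiv\pm1$ and $g^k\not\equiv1\pmod m$, so they form the set $\mathcal I$. For $g\in\mathcal I$ we have $g^k\equiv-1$. Each pair with ratio $g$ is therefore uniquely of the form $\{x,gx\}$ with $x\in X$, and its second factor is then $1$. In particular $|X|=N/2$.

Since $(g+1)(g-1)\equiv-2$ and $g-1\equiv g(g+1)$, the $N$ residues $(g\pm1)x/2$ with $x\in X$ form a half-system. Their product is $\prod_{x\in X}(-x^2/2)$. By (3.3) and (3.1), the pairs with ratio $g$ contribute $Q$. ∎

For $m=p^\alpha$, Lemma 3.2(i) gives $\gamma(wz)=(\frac wp)\gamma(z)$ for $w\in U$. At least one of $g\pm1$ is a unit, so
$$A(g)=\gamma(g^2-1).\tag{3.6}$$

**Lemma 3.4.** *Let $m=p^\alpha$ with $p=4f+1$ prime. Let $s=2Dp^j$ with $D\mid f$ and $0\le j<\alpha$, and let $E_s$ be the subgroup of $U$ of order $s$. Put $\Pi(s)=\prod\gamma(y-1)$, where $y$ runs over one element of each pair $\{y,y^{-1}\}\subset E_s\setminus\{\pm1\}$. Then*
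$$\Pi(s)\equiv\left(\frac2p\right)^j(-1)^{f(D-1)/2}D^f\pmod p.\tag{3.7}$$
*In particular, $\Pi(N)=(\frac2p)^{\alpha-1}(-1)^{f(f-1)/2}$.*

*Proof.* The choice of representatives is immaterial, since $y^{-1}-1=-y^{-1}(y-1)$ and $-y$ is a square.

First let $j=0$, and let $\omega$ generate $E_{2D}$. Then $\omega$ has order $2D$ modulo $p$, so
$$\prod_{l=1}^{D-1}(1-\omega^l)(1-\omega^{-l})\equiv D\pmod p.$$
Also $(\omega^l-1)^2=-\omega^l(1-\omega^l)(1-\omega^{-l})$. By Euler's criterion,
$$\Pi(2D)\equiv\prod_{l=1}^{D-1}(\omega^l-1)^{2f}\equiv D^f(-1)^{f(D-1)}\omega^{Df(D-1)/2}\pmod p.$$
As $f(D-1)$ is even and $\omega^D\equiv-1$, this is (3.7).

Now let $j\ge1$. The elements of $E_s\setminus E_{s/p}$ are $y=y_0(1+p^{\alpha-j}w)$ with $y_0\in E_{2D}$ and $w\in(\mathbb Z/p^j\mathbb Z)^\times$.

If $y_0\ne1$, then $\gamma(y-1)=(\frac{y_0-1}p)$. The number of pairs lying over $\{y_0,y_0^{-1}\}$ is $\varphi(p^j)$ or $\varphi(p^j)/2$. Both numbers are even, so these pairs contribute $1$.

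If $y_0=1$, then $\gamma(y-1)=(\frac wp)$, and inversion negates $w$ modulo $p$. Choosing representatives with $\{w\}_p<p/2$, we find that these pairs contribute
$$\left(\frac{(2f)!}p\right)^{p^{j-1}}=(-1)^f=\left(\frac2p\right).$$

Hence $\Pi(s)=(\frac2p)\Pi(s/p)$, and (3.7) follows by induction. The last assertion follows from (2.1). ∎

*Proof of Theorems 1.2 and 1.3.* Under the hypotheses of Theorem 1.3(iii), $G$ is cyclic of odd order $N$ and $\gcd(k/2,N)=1$. The list for the exponent $k$ is the list for the exponent $2$, rearranged by the permutation $x\mapsto x^{k/2}$ of $G$. This permutation has sign $(\frac{k/2}N)$ by the Zolotarev–Frobenius lemma (see [BC]). That proves Theorem 1.3(iii).

For the other assertions we distinguish five cases.

*Case* 1. $m=p^\alpha$ with $p\equiv3\pmod4$, and $k=2$.

Here $\mathcal I=\emptyset$ and $|\mathcal T|=(N-1)/2$. The group $H$ of squares in $U$ is a half-system. Taking Legendre symbols in (3.1) gives $\prod_{z\in H}\lambda(z)=(\frac Fp)$. Since $\lambda(wz)=\lambda(z)\lambda(w\|z\|)$, we get
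$$B(g)=\gamma\left(\frac{c(g^2-1)}2\right)\prod_{z\in H}\lambda(z)=\left(\frac{2cF}p\right)\gamma(g^2-1).$$
So (3.4) and (3.6) yield
$$\Lambda_2(c,m)=\left(\frac{2cF}p\right)^{(N-1)/2}.$$
This equals $1$ if $N\equiv1\pmod4$.

Suppose that $N=p^{\alpha-1}(p-1)/2\equiv3\pmod4$. Then $(-1)^{(p^{\alpha-1}-1)/2}=(-1)^{(p+1)/4}=(\frac2p)$. By Wilson's theorem,
$$F\equiv(-1)^{(p^{\alpha-1}-1)/2}\,\frac{p-1}2!=\left(\frac2p\right)\frac{p-1}2!\pmod p.$$
As $\frac{p-1}2!\equiv\pm1$, we obtain $\Lambda_2(c,m)\equiv(\frac cp)\frac{p-1}2!\pmod p$. This gives (1.7), directly for $p=3$ and by Mordell's congruence for $p>3$.

*Case* 2. $m=p^\alpha$ with $p=4f+1$.

The map $g\mapsto g^2$ is an isomorphism $G\to E_N$. If $4\mid k$, it carries $K$ onto $E_d$, where $d=\gcd(k,\varphi(m))/2=2Dp^j$ is even. Then (3.4) and (3.6) give $\Lambda_k(c,m)=\Pi(N)\Pi(d)$, and Lemma 3.4 proves (1.11).

Now let $k=2$, so that $|\mathcal I|=1$ and $|\mathcal T|=N/2-1$. The set of squares in $U$ is stable under negation, so $B(g)=(-1)^{N/2}$ and $\prod_{g\in\mathcal T}B(g)=1$. Hence $\Lambda_2(c,m)=Q\,\Pi(N)$.

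We reduce (3.5) modulo $p$. As $x$ runs over $X$, the residue $\{cx^2\}_m$ runs over the $z\in(0,m/2)$ with $(\frac zp)=(\frac cp)$. The interval $(0,m/2)$ consists of an even number of full periods modulo $p$ followed by a half period. Each full period contributes the same factor $\pm1$ to the product of these $z$, and a factor $-1$ to $F$.

Let $M(c)$ be the product of the $z\in(0,p/2)$ with $(\frac zp)=(\frac cp)$. Using $N/2=fp^{\alpha-1}$ and (2.1), we get $Q\equiv2^fM(c)/(c^f(2f)!)$. Therefore
$$\Lambda_2(c,m)\equiv\left(\frac2p\right)^{\alpha-1}(-1)^{f(f-1)/2}\frac{2^fM(c)}{c^f\,(2f)!}\pmod p.$$

If $(\frac cp)=1$, then $M(c)=M$ and $c^{-f}\equiv c^f$. If $(\frac cp)=-1$, then $c^{-f}\equiv-c^f$, and by (2.3)
$$M(c)=(2f)!/M\equiv(-1)^{f+1}(2f)!\,M\pmod p.$$
In both cases $M(c)/c^f\equiv\kappa_p(c)M$, so (1.6) follows from Lemma 2.1.

*Case* 3. $m$ is odd and has $r\ge2$ distinct prime factors.

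The square roots of $1$ modulo $m$ give a subgroup of $K$ of order $2^{r-1}$, and $|\mathcal I|$ is $0$ or $2^{r-1}$. So $d$ and $|\mathcal I|$ are even, and
$$\Lambda_k(c,m)=\prod_{g\in\mathcal T}A(g).$$
For $r\ge3$ this is $1$ by Lemma 3.2(iii).

Let $m=p^\alpha q^\beta$. By Lemma 3.2, each $g\in\mathcal T$ with $g\equiv\pm1\pmod{q^\beta}$ contributes $(\frac pq)$, each with $g\equiv\pm1\pmod{p^\alpha}$ contributes $(\frac qp)$, and the others contribute $1$.

The classes $g\equiv\pm1\pmod{q^\beta}$ form a subgroup of $G$ isomorphic to $(\mathbb Z/p^\alpha\mathbb Z)^\times$. This subgroup is disjoint from $\mathcal I$ and has $\gcd(k,\varphi(p^\alpha))$ elements in $K$. So the number of its elements in $\mathcal T$ is
$$\frac{\varphi(p^\alpha)-\gcd(k,\varphi(p^\alpha))}2,$$
which is odd exactly when $p\equiv1\pmod4$ and $k\equiv2\pmod4$. By symmetry and quadratic reciprocity,
$$\Lambda_k(c,m)=\left(\left(\frac pq\right)^{(p+1)/2}\left(\frac qp\right)^{(q+1)/2}\right)^{k/2}=\left(\frac pq\right)^{\frac{p-q}2\cdot\frac k2}.$$
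This completes the proof for odd $m$.

*Case* 4. $4\mid m$.

The case $m=4$ is trivial, so let $m>4$. The map $j\mapsto m/2-j$ reverses $J_m$, has no fixed point, and preserves $j^2$ modulo $m$. Thus $d$ is even and our list is a palindrome. Exactly half of the $d^2\binom{N/d}2$ pairs with distinct entries are therefore inversions. This number is even, so $\Lambda_k(c,m)=1$.

*Case* 5. $m=2m_0$ with $m_0>1$ odd.

The map $x\mapsto j=m_0-2x$ is an order-reversing bijection $J_{m_0}\to J_m$. With $z=\{2^{k-1}cx^k\}_{m_0}$ we have
$$\{cj^k\}_m=\begin{cases}2z+m_0&\text{if }z<m_0/2,\\2z-m_0&\text{if }z>m_0/2.\end{cases}$$
Passing from $z$ to $\{cj^k\}_m$ changes the order of two values exactly when they lie on opposite sides of $m_0/2$. Reversing the positions changes the status of every pair with distinct entries. So if $\mu$ is the number of $x\in J_{m_0}$ with $z<m_0/2$, then
$$\Lambda_k(c,m)=(-1)^{d^2\binom{N/d}2+\mu(N-\mu)}\Lambda_k(2^{k-1}c,m_0).\tag{3.8}$$

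Note that $d\mid\mu$. If $d$ is even, the sign in (3.8) is $1$, and the required formulas follow from Cases 2 and 3.

It remains to take $k=2$ and $m_0=p^\alpha$, where $d=1$. If $p\equiv1\pmod4$, then $N$ is even and $\mu=N/2$, so the sign is $1$. If $p\equiv3\pmod4$, then $N$ is odd and the sign is $(-1)^{(N-1)/2}$. This proves Theorem 1.2(ii) and completes the proof. ∎

## 4. Proofs of Corollaries 1.1 and 1.2

*Proof of Corollary 1.1.* The absolute values in (1.8) and (1.9) are given by [S19, (1.14) and (1.22)]. Write $p=4f+1$ and $y_j=\{cj^2\}_p$. The cotangent decreases on $(0,\pi)$, so the product in (1.9) has sign $\Lambda_2(c,p)$. By (1.6), this equals $\kappa_p(c)\operatorname{sign}(S_p)$.

For (1.8) we use
$$\zeta^{y_j}-\zeta^{y_l}=-2i\,e^{\pi i(y_j+y_l)/p}\sin\pi\frac{y_l-y_j}p.$$
There are $f(2f-1)$ pairs $j<l$, and $\sum_{j<l}(y_j+y_l)=f(2f-1)p$. The product is therefore a positive multiple of $i^{f(2f-1)}\Lambda_2(c,p)=i^f\Lambda_2(c,p)$.

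By (2.2), our $a,b$ are the integers $x,y$ of Petrov and Sun [PS, Remark 1.1]. That remark and [PS, Theorem 1.2] give
$$(-1)^{t(p)}\operatorname{sign}(S_p)=(-1)^{|\{0<x<p/4:\ (\frac xp)=1\}|}=(-1)^{f+\lfloor b/4\rfloor}.$$
So (1.10) follows from (1.4). ∎

*Proof of Corollary 1.2.* For $p\equiv3\pmod4$, apply Theorem 1.3(iii) and note that $\big(\frac2{(p-1)/2}\big)=(-1)^{\lfloor(p+1)/8\rfloor}$.

Let $p=4f+1$. If $k=4$, or if $k=8$ and $f$ is odd, then $D=1$ and (1.11) gives
$$\Lambda_k(1,p)=(-1)^{f(f-1)/2}=(-1)^{\lfloor(p+1)/8\rfloor}.$$

If $k=8$ and $f$ is even, then $D=2$ and $\Lambda_8(1,p)\equiv2^f\pmod p$. By [WC], $2^f\equiv(-1)^\nu\pmod p$, where $\nu$ counts the nonresidues in $(0,p/4)$. The number of residues in that interval is $f-\nu\equiv\nu\pmod2$. ∎

## 5. Some open problems

Theorem 1.1 evaluates each individual sign, but we have not been able to determine how the signs are distributed.

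**Problem 5.1.** Do both values of $\operatorname{sign}(S_p)$ have density $1/2$ among the primes $p\equiv1\pmod4$?

By (1.1), the same question for $p\equiv7\pmod8$ concerns the distribution of $h(-p)$ modulo $4$.

**Problem 5.2.** Evaluate $\Lambda_k(c,p^\alpha)$ in closed form when $\gcd(k,\varphi(p^\alpha))/2$ is odd and greater than $1$.

Lemma 3.3 still applies in this situation, but the factors $B(g)$ are then products over cosets of higher power residues.

## References

[B] B. C. Berndt, *Classical theorems on quadratic residues*, Enseign. Math. (2) 22 (1976), 261–304.

[BEW] B. C. Berndt, R. J. Evans and K. S. Williams, *Gauss and Jacobi Sums*, Wiley, New York, 1998.

[BC] A. Brunyate and P. L. Clark, *Extending the Zolotarev–Frobenius approach to quadratic reciprocity*, Ramanujan J. 37 (2015), 25–50.

[Ch] S. Chowla, *On the class number of real quadratic fields*, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 878.

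[H] C. Huang, *Balanced paring of $\{1,2,\ldots,(p-1)/2\}$ for $p\equiv1\pmod4$*, arXiv:2008.10152.

[Ma] C. R. Matthews, *Gauss sums and elliptic functions. II. The quartic sum*, Invent. Math. 54 (1979), 23–52.

[Mo] L. J. Mordell, *The congruence $((p-1)/2)!\equiv\pm1\pmod p$*, Amer. Math. Monthly 68 (1961), 145–146.

[PS] F. Petrov and Z.-W. Sun, *Proof of some conjectures involving quadratic residues*, Electron. Res. Arch. 28 (2020), 589–597; arXiv:1907.12981.

[S19] Z.-W. Sun, *Quadratic residues and related permutations and identities*, Finite Fields Appl. 59 (2019), 246–283.

[WaW] L.-Y. Wang and H.-L. Wu, *Applications of Lerch's theorem and permutations concerning quadratic residues*, arXiv:1810.03006.

[WC] K. S. Williams and J. D. Currie, *Class numbers and biquadratic reciprocity*, Canad. J. Math. 34 (1982), 969–988.

[W] H.-L. Wu, *Quadratic residues and related permutations*, arXiv:1903.01098.

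[WW] H.-L. Wu and L.-Y. Wang, *Products of quadratic residues and related identities*, arXiv:2009.03620.
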